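\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}
\usepackage{hyperref}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\def\C{{\mathbb C}}
\def\SS{{\mathbb S}}
\def\sg{\mathfrak S}
\def\bn{{\mathbf n}}
\def\bs{{\mathbf s}}
\def\bm{{\mathbf m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title[Kronecker and plethysm coefficients in the free LAnKe]{Kronecker and plethysm coefficients are multiplicities in the free LAnKe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho_{n,k}$ be the representation of the symmetric group on the multilinear component of the free LAnKe, or Filippov $n$-algebra, with $k$ brackets. We determine the multiplicities in $\rho_{n,k}$ of a family of Specht modules with $n$ rows: they are the Schur coefficients of the plethysms $e_t[h_d]$. It follows that every Kronecker coefficient, and every Schur coefficient of every plethysm $s_\mu[h_d]$, is a multiplicity in some $\rho_{n,k}$. Thus an $n$-ary version of the Kra\'skiewicz--Weyman rule would solve Stanley's problems on plethysm and Kronecker coefficients, and it is NP-hard to decide whether a given Specht module occurs in $\rho_{n,k}$.
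\end{abstract}

\maketitle

\section{Introduction} \label{intro}

A {\em LAnKe}, or {\em Filippov $n$-algebra} \cite{Fi}, is a vector space over $\C$ with an antisymmetric $n$-linear bracket that satisfies the generalized Jacobi identity: every map $x\mapsto[y_1,\dots,y_{n-1},x]$ is a derivation of the bracket. A bracketed word with $k$ brackets has $(n-1)k+1$ letters. Let $\rho_{n,k}$ be the representation of $\sg_{(n-1)k+1}$ on the multilinear component of the free LAnKe with $k$ brackets, and write $\langle\rho_{n,k},S^\lambda\rangle$ for the multiplicity of the Specht module $S^\lambda$ in it. This paper is concerned with these multiplicities.

For $n=2$ we get the Lie representation. Its multiplicities were found by Kra\'skiewicz and Weyman \cite{KW}: $\langle\rho_{2,k},S^\lambda\rangle$ counts the standard Young tableaux of shape $\lambda$ whose major index is congruent to $1$ modulo $k+1$. By the $q$-hook length formula, this number can be computed in time polynomial in $k$.

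For $k=2$ the bracketed words are column tabloids of shape $2^{n-1}1$, and the generalized Jacobi identity is the Garnir relation that exchanges the whole second column. Friedmann, Hanlon, Stanley and Wachs \cite{FHSW} proved that $\rho_{n,2}\cong S^{2^{n-1}1}$. Friedmann, Hanlon and Wachs \cite{FHW1} extended the resulting presentation to every shape whose columns have distinct lengths. In particular, the generalized Jacobi identity is equivalent to the Garnir relation that exchanges a single entry,
\begin{equation}\label{garnireq}
\sum_{s=0}^n(-1)^s\big[[x_0,\dots,\widehat{x_s},\dots,x_n],\,x_s,\,f_3,\dots,f_n\big]=0;
\end{equation}
see also \cite[Section 3.1]{FHW2}.

To find the multiplicities for all $n$ and $k$ is the stated goal of \cite{FHW2}. They are known for $k\le4$ \cite{FHW2,MS1,MS2}. It is also known \cite[Theorem 1.5]{FHW2} that a first row of length $k$ can be added or removed:
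\begin{equation}\label{roweq}
\langle\rho_{n+1,k},S^{(k,\lambda)}\rangle=\langle\rho_{n,k},S^{\lambda}\rangle .
\end{equation}
The remaining constituents of $\rho_{n,k}$ have fewer than $k$ columns and form a submodule $\gamma_{n,k}$. The Stabilization Theorem, proved in \cite{FHW2} and by Maliakas and Stergiopoulou \cite{MS2}, says that $\gamma_{n,k}=0$ for $n\ge k$. The latter paper also bounds the multiplicities by those of a skew Specht module. These results leave open what kind of numbers the multiplicities in $\gamma_{n,k}$ are when $n\ge 3$ and $k$ is large.

We show that they include the Kronecker and plethysm coefficients. The {\em Kronecker coefficient} $g(\alpha,\beta,\delta)$ is the multiplicity of $S^\delta$ in $S^\alpha\otimes S^\beta$. Our notation for symmetric functions follows \cite{Mac}, except that $\lambda^*$ denotes the conjugate of $\lambda$ and $f[g]$ denotes plethysm. Our main result is the following.

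\begin{theorem}\label{mainth}
\begin{enumerate}
\item[(a)] For all $\alpha,\beta,\delta\vdash m$ there are explicit integers $n,k=O(m^3)$ and an explicit partition $\lambda$ such that
$$\langle\rho_{n,k},S^\lambda\rangle=g(\alpha,\beta,\delta).$$
\item[(b)] For all $d\ge2$, $\mu\vdash m$ and $\kappa\vdash dm$ there are explicit $n$, $k$ and $\lambda$, of size polynomial in $m$ when $d$ is fixed, such that
$$\langle\rho_{n,k},S^\lambda\rangle=\langle s_\mu[h_d],s_\kappa\rangle.$$
\end{enumerate}
In both parts $S^\lambda$ can be taken to have $k-1$ columns. Alternatively, one can require that $n\ge k$.
\end{theorem}

To find combinatorial interpretations of $\langle h_m[h_d],s_\kappa\rangle$ and of $g(\alpha,\beta,\delta)$ are Problems 9 and 10 of Stanley \cite{St}. Both are open; see \cite{CHPPW} for a recent account. By Theorem~\ref{mainth}, a combinatorial rule for the multiplicities in $\rho_{n,k}$ would solve both, even if it covered only the stable range $n\ge k$.

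We deduce Theorem~\ref{mainth} from an exact formula for all shapes of a certain form.

\begin{theorem}\label{formulath}
Let $d\ge3$, $t\ge0$ and $p\ge 6(d-1)!$, and set
\begin{equation}\label{parameq}
u=\binom{p+d-1}{d-2},\quad n=\binom{p+d-1}{d-1}+t,\quad k=n+pu+dt+1.
\end{equation}
Let $\lambda\vdash(n-1)k+1$ have at most $n$ parts, the first $n-p$ of which equal $k-1$. Put $\nu_i=k-1-u-\lambda_{n+1-i}$ for $1\le i\le p$. Then
$$\langle\rho_{n,k},S^\lambda\rangle=\begin{cases}\langle e_t[h_d],s_\nu\rangle&\text{if }\nu_p\ge0,\\0&\text{otherwise.}\end{cases}$$
\end{theorem}

Every partition $\nu$ of $dt$ with at most $p$ parts arises here from exactly one $\lambda$.

\vspace{.1in}\noindent{\bf Example:} For $d=3$, $t=2$ and $p=12$ we have $u=14$, $n=93$ and $k=268$. Since $e_2[h_3]=s_{51}+s_{33}$, exactly two shapes with at most $93$ rows that begin with $81$ rows of length $267$ occur in $\rho_{93,268}$. They are
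$$(267^{81},253^{10},252,248)\quad\text{and}\quad(267^{81},253^{10},250,250),$$
and each occurs once.
\vspace{.1in}

\begin{corollary}\label{hardcor}
Let $n$, $k$ and $\lambda$ be given in unary. It is NP-hard to decide whether $S^\lambda$ occurs in $\rho_{n,k}$, and it is $\#$P-hard to compute $\langle\rho_{n,k},S^\lambda\rangle$.
\end{corollary}

Two ideas in the proofs come from earlier work. The reduction in Section~\ref{redsec} is a short form of the tree Specht module argument of \cite{FHW2}. The device of filling an exterior power with all vectors below a given degree is used for Kronecker and plethysm coefficients in \cite{Man,Va,IMW,FI}, and Section~\ref{corsec} is a routine application of it. The new part is Section~\ref{presec}. There we show that the device also works inside a bracket of the free LAnKe, where the filling must be forced by relations, because degree considerations alone do not force it.

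\section{The proof of Theorem~\ref{formulath}: reduction to one outer bracket}\label{redsec}

Let $F(V)$ be the free LAnKe on a vector space $V$, and let $F_k(V)$ be the span of the words with $k$ brackets. We take the letters from a basis of $V$. Write $\SS_\lambda V$ for the irreducible $\GL(V)$-module of highest weight $\lambda$. By Schur--Weyl duality, if $\lambda$ has at most $\dim V$ parts then $\langle\rho_{n,k},S^\lambda\rangle$ is the multiplicity of $\SS_\lambda V$ in $F_k(V)$.

Each bracket of a word has $n$ {\em entries}, and an entry is either a letter or a bracketed subword. Let $N_k(V)\subseteq F_k(V)$ be the span of the words in which no entry of the outer bracket is a letter. The following result identifies $\gamma_{n,k}$ with the multilinear component of $N_k(V)$.

\begin{theorem}\label{outerth}
The submodule $N_k(V)$ is the sum of the isotypic components of $F_k(V)$ of type $\lambda$ with $\lambda_1<k$.
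\end{theorem}

\begin{rem}
A word in $N_k(V)$ has at least $n+1$ brackets. So Theorem~\ref{outerth} contains the Stabilization Theorem.
\end{rem}

We need a lemma, which will be used again in Section~\ref{presec}. For $\bm=(m_1,\dots,m_k)$ let $\Lambda^{\bm}V=\Lambda^{m_1}V\otimes\dots\otimes\Lambda^{m_k}V$. For $i\ne j$ let $\theta_{ij}$ be the map into $\Lambda^\bm V$ that acts on positions $i$ and $j$ by
\begin{align*}
\Lambda^{m_i-1}V\otimes\Lambda^{m_j+1}V&\to\Lambda^{m_i}V\otimes\Lambda^{m_j}V,\\
v\otimes(x_0\wedge\dots\wedge x_{m_j})&\mapsto\sum_s(-1)^s(x_s\wedge v)\otimes(x_0\wedge\dots\widehat{x_s}\dots\wedge x_{m_j}),
\end{align*}
and is the identity in the other positions. If $m_i=0$, then $\theta_{ij}=0$.

\begin{lemma}\label{treelem}
Let $T$ be a tree on $\{1,\dots,k\}$ rooted at $1$. Let $Q$ be the quotient of $\Lambda^\bm V$ by the images of the maps $\theta_{ij}$ for which $i$ is the parent of $j$. If $\SS_\lambda V$ occurs in $Q$, then $\lambda^*_k=m_1$.
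\end{lemma}

\begin{proof}
By skew Howe duality \cite{Ho},
$$\Lambda(V\otimes\C^k)\cong\bigoplus_\lambda\SS_\lambda V\otimes\SS_{\lambda^*}\C^k$$
as a module for $\GL(V)\times\GL_k$. The $\GL_k$-weight space of weight $\bm$ is $\Lambda^\bm V$, and $\theta_{ij}$ is, up to sign, the action of the matrix unit $E_{ij}$.

For $j>1$, the matrix $E_{1j}$ is an iterated commutator of the matrix units along the path from $1$ to $j$ in $T$. Hence the image of $E_{1j}$ lies in the sum of the images of these matrix units. So if $\SS_\lambda V$ occurs in $Q$, then $\bm$ is a weight of $M/\sum_{j>1}E_{1j}M$, where $M=\SS_{\lambda^*}\C^k$. By the Poincar\'e--Birkhoff--Witt theorem, this quotient is generated by the lowest weight vector of $M$ under the $E_{ij}$ with $1<i<j$. All of its weights therefore have first coordinate $\lambda^*_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{outerth}]
In a nonzero word, a letter is an entry of each bracket at most once. So each letter has degree at most $k-1$ in $N_k(V)$, and all constituents of $N_k(V)$ have $\lambda_1<k$. It remains to show that all constituents of $F_k(V)/N_k(V)$ have $\lambda_1\ge k$.

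The brackets of a word form a tree rooted at the outer bracket. Call the sum of the depths of the vertices the {\em height} of the tree, and filter $F_k(V)/N_k(V)$ by height. Number the vertices of a tree $T$ so that the root is $1$, and let $m_i$ be the number of entries of bracket $i$ that are letters. The span of the words with tree $T$ is a quotient of $\Lambda^\bm V$. Since we work modulo $N_k(V)$, only trees with $m_1\ge1$ contribute.

Let $i$ be the parent of $j$, with $m_i\ge1$. Apply (\ref{garnireq}) to these two brackets. For $x_0,\dots,x_n$ take $m_j+1$ letters together with the bracketed entries of $j$. For $f_3,\dots,f_n$ take $m_i-1$ letters together with the bracketed entries of $i$ other than $j$. The terms in which $x_s$ is a bracketed subword have smaller height. The sum of the other terms is, up to sign, the value of $\theta_{ij}$ on a basis vector, and every basis vector arises in this way.

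Hence each quotient in the filtration is a quotient of a sum of modules $Q$ as in Lemma~\ref{treelem}, with $m_1\ge1$. Its constituents satisfy $\lambda_k^*\ge1$, that is, $\lambda_1\ge k$.
\end{proof}

From now until the end of Section~\ref{presec}, the parameters are those of Theorem~\ref{formulath}. Put $q=n-p$, which is positive. Let $V$ have the ordered basis $z_1,\dots,z_q,a_1,\dots,a_p$, and let $A$ be the span of the $a_i$. Let $B$ be the subspace of $N_k(V)$ on which every $z_j$ has degree $k-1$. It is a $\GL(A)$-module.

\begin{corollary}\label{redcor}
If $\lambda=((k-1)^q,\kappa)$, where $\kappa$ has at most $p$ parts, then $\langle\rho_{n,k},S^\lambda\rangle$ is the multiplicity of $\SS_\kappa A$ in $B$.
\end{corollary}

\begin{proof}
By Theorem~\ref{outerth}, the highest weight vectors of weight $\lambda$ in $F_k(V)$ lie in $N_k(V)$, and hence in $B$. Conversely, a raising operator that replaces another letter by $z_j$ annihilates $B$, because $z_j$ cannot have degree $k$ in $N_k(V)$. So every highest weight vector for $\GL(A)$ in $B$ is a highest weight vector for $\GL(V)$.
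\end{proof}

Theorem~\ref{formulath} can now be restated as a description of $B$. Write $\det$ for $\Lambda^pA$, and $A^\vee$ for the dual of $A$.

\begin{theorem}\label{Bth}
As $\GL(A)$-modules,
$$B\cong{\det}^{\,k-1-u}\otimes\Lambda^t(\Sym^dA^\vee).$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{formulath}, assuming Theorem~\ref{Bth}]
The module $\Lambda^t(\Sym^dA^\vee)$ is the direct sum, over the partitions $\nu$ with at most $p$ parts, of $\langle e_t[h_d],s_\nu\rangle$ copies of $(\SS_\nu A)^\vee$. The highest weight of $(\SS_\nu A)^\vee$ is $(-\nu_p,\dots,-\nu_1)$. Now apply Corollary~\ref{redcor}.
\end{proof}

\section{The proof of Theorem~\ref{Bth}: generators and relations}\label{presec}

Define a $p$-ary bracket on $F(V)$ by
$$\{y_1,\dots,y_p\}:=[z_1,\dots,z_q,y_1,\dots,y_p].$$
This is a Filippov $p$-algebra structure, because the maps $\{y_1,\dots,y_{p-1},\cdot\}$ are derivations of the $n$-ary bracket that annihilate each $z_j$. For $b\ge1$, let $L_b$ be the span of the words in $a_1,\dots,a_p$ formed with $b$ of these new brackets. We say that the elements of $L_b$ have {\em level} $b$.

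We write $l_1\wedge\dots\wedge l_n$ for $[l_1,\dots,l_n]$. In a nonzero word of $B$, each of the $k-1$ inner brackets has every $z_j$ as an entry. So $B$ is spanned by the elements
\begin{equation}\label{prodeq}
l_1\wedge\dots\wedge l_n,\qquad l_i\in L_{b_i},\qquad b_1+\dots+b_n=k-1 .
\end{equation}
We call these elements {\em products} and the $l_i$ their {\em factors}.

Let $w=\{a_1,\dots,a_p\}$. For distinct $i,j,h$, define $\partial_iy$, $\pi_{ij}(y,y')$ and $\pi_{ijh}(y,y',y'')$ by replacing entries of $w$: we put $y$ in place of $a_i$, $y'$ in place of $a_j$, and $y''$ in place of $a_h$. Each $\partial_i$ is a derivation of the $p$-ary bracket, with $\partial_ia_i=w$ and $\partial_ia_j=0$ for $j\neq i$. Let $P_b$ be the span of the elements $\pi_{ij}(y,y')$ with $y\in L_{b'}$, $y'\in L_{b''}$ and $b'+b''+1=b$. It is a $\GL(A)$-submodule of $L_b$. By a {\em monomial} we mean an element
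$$\partial^\eta w=\partial_1^{\eta_1}\cdots\partial_p^{\eta_p}w,$$
which has level $|\eta|+1$. Finally, put
\begin{align*}
D_b&=\Sym^{b-1}(\Lambda^{p-1}A)\otimes\det\;\cong\;{\det}^{\,b}\otimes\Sym^{b-1}A^\vee,\\
s_b&=\dim D_b=\binom{p+b-2}{b-1}.
\end{align*}
Summing binomial coefficients in (\ref{parameq}) gives
\begin{equation}\label{sumeq}
\begin{gathered}
n=\sum_{b=1}^ds_b+t,\qquad pu=\sum_{b=1}^d(b-1)s_b,\\
k-1=\sum_{b=1}^db\,s_b+(d+1)t .
\end{gathered}
\end{equation}

\begin{lemma}\label{levellem}
\begin{enumerate}
\item[(a)] We have $L_1=\C w$ and $L_{b+1}=\sum_i\partial_iL_b$. Hence $\dim L_b\le p^{b-1}$.
\item[(b)] We have $\partial_hP_b\subseteq P_{b+1}$ and $(\partial_i\partial_j-\partial_j\partial_i)L_b\subseteq P_{b+2}$. Hence $L_b/P_b$ is a quotient of $D_b$, and it is spanned by the $s_b$ monomials of level $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
A free Filippov algebra is spanned by the words in which each bracket has at most one bracketed entry \cite[Proposition 3.1]{FHW2}. This gives (a).

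Since $\partial_i$ is a derivation, $\partial_i\partial_jy-\partial_j\partial_iy=\pi_{ij}(w,y)$ for $i\ne j$. Similarly,
$$\partial_h\pi_{ij}(y,y')=\pi_{ij}(\partial_hy,y')+\pi_{ij}(y,\partial_hy')+\pi_{ijh}(y,y',w),$$
where the last term is omitted if $h\in\{i,j\}$. To treat that term, apply (\ref{garnireq}) to the $p$-ary bracket. For the $x$'s take $a_1,\dots,a_p,y$, and for the $f$'s take $y'$ and the $a_l$ with $l\notin\{i,j,h\}$. This writes $\pi_{ijh}(y,y',w)$ as a signed sum of $\pi_{ij}(\partial_hy,y')$, $\pi_{jh}(\partial_iy,y')$ and $\pi_{hi}(\partial_jy,y')$, and (b) follows.
\end{proof}

We will show that $B$ is spanned by the products that contain every monomial of level at most $d$, together with $t$ monomials of level $d+1$. The tool is a relation between two factors.

\begin{lemma}\label{sixlem}
In any LAnKe with $n\ge3$, fix a list $c=(c_1,\dots,c_{n-3})$ of elements. Then for all $y_1,\dots,y_6$ and $f_3,\dots,f_n$,
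$$\sum_{\sigma\in\sg_6}\sgn(\sigma)\big[[c,y_{\sigma(1)},y_{\sigma(2)},y_{\sigma(3)}],\,[c,y_{\sigma(4)},y_{\sigma(5)},y_{\sigma(6)}],\,f_3,\dots,f_n\big]=0.$$
\end{lemma}

\begin{proof}
Let $\Alt$ denote antisymmetrization over the $y$'s that appear, and let $c^r$ be the list $c$ with $c_r$ omitted. We first prove that
\begin{align}
\Alt\big[[c,y_1,y_2,y_3],c,y_4,y_5\big]&=0,\label{alt1}\\
\Alt\big[[c^r,y_1,y_2,y_3,y_4],c,y_5,y_6\big]&=0,\label{alt2}\\
\Alt\big[[c,y_1,y_2,y_3],c^r,y_4,y_5,y_6\big]&=0.\label{alt3}
\end{align}
In each case we apply $\Alt$ to an instance of (\ref{garnireq}). The terms in which $x_s$ is one of the $y$'s then become equal, and a term in which $x_s$ is also one of the $f$'s is zero. For (\ref{alt1}), take $x=(c,y_1,\dots,y_4)$ and $f=(c,y_5)$. For (\ref{alt2}), take $x=(c^r,y_1,\dots,y_5)$ and $f=(c,y_6)$. For (\ref{alt3}), take $x=(c,y_1,\dots,y_4)$ and $f=(c^r,y_5,y_6)$; the one additional term, in which $x_s=c_r$, vanishes by (\ref{alt2}).

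Now let $v=[c,y_4,y_5,y_6]$, and apply $\Alt$ to (\ref{garnireq}) with $x=(c,y_1,y_2,y_3,v)$ and the given $f$'s. The terms with $x_s\in\{y_1,y_2,y_3\}$ vanish by (\ref{alt1}), and those with $x_s=c_r$ vanish by (\ref{alt3}). The remaining term, with $x_s=v$, is the sum in the lemma up to sign.
\end{proof}

The sum in Lemma~\ref{sixlem} has ten distinct terms, one for each way to split six elements into two triples. Let $c$ consist of $z_1,\dots,z_q$ and the $a_l$ with $l\notin\{i,j,h\}$, and take the six elements to be $y,y',y'',a_i,a_j,a_h$. We obtain
\begin{equation}\label{teneq}
\sum\pi_{ij}(y,y')\wedge\partial_hy''\wedge f=\pi_{ijh}(y,y',y'')\wedge w\wedge f .
\end{equation}
Here $f$ stands for any $n-2$ further factors. The sum has nine terms, obtained by permuting $(i,j,h)$ cyclically and permuting $(y,y',y'')$ cyclically.

The {\em profile} of the product (\ref{prodeq}) is $\bn=(n_1,n_2,\dots)$, where $n_b$ is the number of factors of level $b$. We order the finitely many profiles lexicographically. Let $B_{\ge\bn}$ and $B_{>\bn}$ be the spans of the products whose profile is at least $\bn$ and greater than $\bn$, respectively. Note that the profile increases if we replace two factors by two others, one of which has lower level than both of the old ones. By (\ref{sumeq}),
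$$\bs=(s_1,\dots,s_d,t,0,0,\dots)$$
is a profile.

\begin{lemma}\label{keylem}
If a product of profile $\bn$ has a factor in $P_b$ for some $b\le d$, then it lies in $B_{>\bn}$.
\end{lemma}

\begin{proof}
We first show that there are many factors of level $d$. We may assume that $n_e\le p^{e-1}$ for every $e$, since otherwise the product is zero by Lemma~\ref{levellem}(a). By (\ref{sumeq}),
$$\sum_e(e-d)n_e=k-1-dn\le t.$$
Hence $\sum_{e>d}n_e\le t+\sum_{e<d}(d-e)n_e$. Since $p\ge12$, this gives
$$n-n_d\le t+\sum_{e<d}(d-e+1)p^{e-1}\le t+3p^{d-2}.$$
On the other hand, $n-t\ge s_d\ge p^{d-1}/(d-1)!\ge6p^{d-2}$. So $n_d\ge3p^{d-2}$. Put $Y=L_{d-1}$ and $m=2p^{d-2}+1$. Then $m>2\dim Y$, and the product has at least $m$ factors of level $d$ besides the given factor in $P_b$.

By linearity we may assume that the given factor is $\pi_{ij}(y,y')$, with $y\in L_{b'}$, $y'\in L_{b''}$ and $b'+b''+1=b$. Choose $m$ other factors of level $d$, and let $f$ denote the remaining $n-m-1$ factors. Keeping $y$, $y'$ and $f$ fixed, define a linear map
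\begin{align*}
\Phi:\Lambda^{p-2}A\otimes\Lambda^m(\Lambda^{p-1}A\otimes Y)&\to B_{\ge\bn}/B_{>\bn},\\
v_0\otimes\textstyle\bigwedge_{r=1}^m(v_r\otimes y_r)&\mapsto\{v_0,y,y'\}\wedge\{v_1,y_1\}\wedge\dots\wedge\{v_m,y_m\}\wedge f.
\end{align*}
By Lemma~\ref{levellem}(a), the class of our product is in the image of $\Phi$. We claim that $\Phi=0$.

Consider (\ref{teneq}) for any distinct $i,j,h$, with $y''\in Y$. Seven of its terms have a factor $w$, $\partial_ly$ or $\partial_ly'$, whose level is less than $b$ and hence less than $d$. These terms lie in $B_{>\bn}$. The sum of the other three is, up to a nonzero scalar, the antisymmetrization of $\pi_{ij}(y,y')\wedge\partial_hy''$ over $a_i,a_j,a_h$. As $\{i,j,h\}$ varies, these antisymmetrizations span the image of
$$\theta:\Lambda^{p-3}A\otimes\Lambda^pA\to\Lambda^{p-2}A\otimes\Lambda^{p-1}A,$$
where $\theta$ is the map defined before Lemma~\ref{treelem}. So $\Phi$ factors through the quotient $Q$ of its domain by the images of $\theta$, applied to $v_0$ and any one $v_r$.

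Regard $Q$ as a $\GL(A)$-module, letting $\GL(A)$ act {\em trivially} on $Y$. Apply Lemma~\ref{treelem} to $\bm=(p-2,p-1,\dots,p-1)$ and the tree in which the root has $m$ children. It shows that every constituent $\SS_\kappa A$ of $Q$ has $\kappa^*_{m+1}=p-2$. Thus each of $a_1,\dots,a_{p-2}$ has degree $m+1$ in the weight $\kappa$. In a basis vector of this weight, every $v_r$ must involve all of $a_1,\dots,a_{p-2}$. So the $m$ vectors $v_r\otimes y_r$ lie in a space of dimension $2\dim Y<m$, and their exterior product is zero. Therefore $Q=0$.
\end{proof}

\begin{lemma}\label{proflem}
We have $B=B_{\ge\bs}$ and $B_{>\bs}=0$.
\end{lemma}

\begin{proof}
By (\ref{sumeq}), every profile $\bn$ satisfies
$$\sum_{b\le d}(d+1-b)(n_b-s_b)=\sum_{b>d+1}(b-d-1)n_b\ge0.$$
So if $\bn\ne\bs$, then $n_b>s_b$ for some $b\le d$. Since $\dim L_b/P_b\le s_b$, a product of profile $\bn$ is then a linear combination of products of the same profile that have a factor in $P_b$. By Lemma~\ref{keylem}, $B_{\ge\bn}=B_{>\bn}$ for all $\bn\ne\bs$. Both assertions follow.
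\end{proof}

By Lemmas~\ref{keylem} and~\ref{proflem}, a product of profile $\bs$ is zero if it has a factor in $P_b$ with $b\le d$. Let $\Sigma$ denote the list of all monomials of level at most $d$, used as factors in a fixed order. Then every product of profile $\bs$ is a scalar multiple of
$$\Sigma\wedge l_1\wedge\dots\wedge l_t,$$
where $l_1,\dots,l_t$ are its factors of level $d+1$.

\begin{lemma}\label{toplem}
If $l_1\in P_{d+1}$ and $l_2,\dots,l_t\in L_{d+1}$, then $\Sigma\wedge l_1\wedge\dots\wedge l_t=0$.
\end{lemma}

\begin{proof}
We may assume that $l_1=\pi_{ij}(y,y')$, where $y\in L_{b'}$, $y'\in L_{b''}$ and $b'+b''=d$. We may also assume that each of $y,y'$ is either a monomial or an element of $P_{b'}$, respectively $P_{b''}$. The monomials among $y,y'$ involve at most $d-2$ of the operators $\partial_l$. Since $p>d$, we can choose $h\notin\{i,j\}$ such that they do not involve $\partial_h$.

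Put $y''=\partial_h^{d-2}w$, and let $\Sigma'$ be $\Sigma$ with the factor $\partial_hy''=\partial_h^{d-1}w$ removed. Consider (\ref{teneq}) with $f$ consisting of $\Sigma',l_2,\dots,l_t$. One term is $\pm\Sigma\wedge l_1\wedge\dots\wedge l_t$. We show that the other nine are zero.

Each of these nine terms has a factor $x$ of the form $w$, $\partial_ly$, $\partial_ly'$, $\partial_iy''$ or $\partial_jy''$, and $x$ has level at most $d$. If its level is less than $d$, then the term lies in $B_{>\bs}=0$. If its level is $d$, then the term has profile $\bs$. In that case, by Lemma~\ref{levellem}(b), $x$ is congruent modulo $P_d$ either to zero or to a monomial. Since $d\ge3$, this monomial involves an operator other than $\partial_h$, so it is a factor of $\Sigma'$. Again the term is zero.
\end{proof}

For a set $I$ of $t$ multi-indices $\eta$ with $|\eta|=d$, let $v_I$ be the product of $\Sigma$ and the monomials $\partial^\eta w$, $\eta\in I$, in a fixed order. We have shown that the $v_I$ span $B$. To see that there are no further relations, we evaluate them on Jacobians.

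\begin{lemma}\label{indeplem}
The elements $v_I$ are linearly independent.
\end{lemma}

\begin{proof}
Fix $I$, and let $J$ be the set of multi-indices $\eta$ with $|\eta|\le d-1$ and $|\eta|\ne1$. By (\ref{sumeq}), $|I\cup J|=q$. Let $R$ be the ring of formal power series in the $n$ variables $\xi_\eta$ ($\eta\in I\cup J$) and $x_1,\dots,x_p$. Put
$$\omega=1+\frac12\sum_{i=1}^px_i^2+\sum_{\eta\in I\cup J}\xi_\eta\,\frac{x^\eta}{\eta!},
\qquad[f_1,\dots,f_n]=\omega\,\frac{\partial(f_1,\dots,f_n)}{\partial(\xi,x)} .$$
If we replace the coordinate $x_p$ by $\int_0^{x_p}\omega^{-1}dx_p$, this bracket becomes the ordinary Jacobian determinant. So $R$ is a LAnKe \cite{Fi}. The constant term of $[f_1,\dots,f_n]$ is the determinant of the linear parts of $f_1,\dots,f_n$.

Let $\varphi:F(V)\to R$ be the homomorphism that sends $z_1,\dots,z_q$ to the variables $\xi_\eta$, in order, and sends $a_i$ to $x_i$. Then $\varphi(w)=\omega$, and $\partial_i$ corresponds to the operator $\omega\,\partial/\partial x_i$. Write $\omega_\eta$ for the partial derivative of $\omega$ of order $\eta$ in the $x$-variables. Then $\varphi(\partial^\eta w)$ is the sum of $\omega^{|\eta|}\omega_\eta$ and a polynomial in the $\omega_{\eta'}$ with $|\eta'|<|\eta|$. Since $\omega(0)=1$, for $|\eta|\ge1$ its linear part is the linear part of $\omega_\eta$ plus a linear combination of the linear parts of these $\omega_{\eta'}$.

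For $|\eta|\le d$, the linear part of $\omega_\eta$ is $\xi_\eta$ if $\eta\in I\cup J$. It is $x_i$ if $\eta$ is the $i$th unit vector, and it is zero otherwise. By triangularity, the constant term of $\varphi(v_{I'})$ is $\pm1$ if $I'=I$, and is $0$ if $I'\ne I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Bth}]
By Lemma~\ref{proflem}, the bracket gives a surjection of $\GL(A)$-modules
$$\bigotimes_{b=1}^d\Lambda^{s_b}L_b\otimes\Lambda^tL_{d+1}\to B.$$
By Lemmas~\ref{keylem}, \ref{proflem} and~\ref{toplem}, it is still well defined when each $L_b$ is replaced by $L_b/P_b$. Lemma~\ref{levellem}(b) then gives a surjection
$$\bigotimes_{b=1}^d\Lambda^{s_b}D_b\otimes\Lambda^tD_{d+1}\to B.$$
This map sends a basis to the elements $\pm v_I$, so it is an isomorphism by Lemma~\ref{indeplem}. Finally,
$$\Lambda^{s_b}D_b\cong{\det}^{\,bs_b-(b-1)s_b/p},\qquad\Lambda^tD_{d+1}\cong{\det}^{\,(d+1)t}\otimes\Lambda^t(\Sym^dA^\vee).$$
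By (\ref{sumeq}), the exponents of $\det$ add up to $k-1-u$.
\end{proof}

\section{The proofs of Theorem~\ref{mainth} and Corollary~\ref{hardcor}}\label{corsec}

It remains to find the coefficients of Theorem~\ref{mainth} among those of the plethysms $e_t[h_d]$. We use the following standard extremal argument; compare \cite{Man,Va,IMW,FI}.

Let $W=W_1\oplus\dots\oplus W_r$. Give $W_i$ the degree $\epsilon_i$, where $\epsilon_1<\dots<\epsilon_r$. This grades $\Sym^dW$ and its exterior powers. Fix an integer $\tau$. Let $U$ be the component of $\Sym^dW$ of degree $\tau$, and let $U^-$ be the sum of the components of smaller degree. The top exterior power of $U^-$ is a character $\bigotimes_i(\det W_i)^{c_i}$ of $\prod_i\GL(W_i)$.

\begin{lemma}\label{filllem}
Let $\kappa^1,\dots,\kappa^r$ be partitions, where $\kappa^i$ has at most $\dim W_i$ parts and $\sum_i\epsilon_i|\kappa^i|=m\tau$. Let $\nu$ be the concatenation of the sequences $(c_i+\kappa^i_j)_{1\le j\le\dim W_i}$, and suppose that $\nu$ is a partition. If $t=\dim U^-+m$, then $\langle e_t[h_d],s_\nu\rangle$ is the multiplicity of $\bigotimes_i\SS_{\kappa^i}W_i$ in $\Lambda^mU$.
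\end{lemma}

\begin{proof}
Let $e$ be the degree of the top exterior power of $U^-$, plus $m\tau$. The module $\Lambda^t(\Sym^dW)$ is zero in degrees less than $e$. Its component of degree $e$ is $\bigotimes_i(\det W_i)^{c_i}\otimes\Lambda^mU$, and this component contains the weight space of weight $\nu$. The raising operators from $W_j$ to $W_i$, for $i<j$, lower the degree and so annihilate it. Hence the highest weight vectors of weight $\nu$ are the same for $\GL(W)$ as for $\prod_i\GL(W_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainth}]
(a) Take $d=3$ and three spaces $W_1,W_2,W_3$ of dimension $m$, with degrees $0,1,3$. Let $\tau=4$. Then $U=W_1\otimes W_2\otimes W_3$, and the multiplicity of $\SS_{\alpha^*}W_1\otimes\SS_\beta W_2\otimes\SS_\delta W_3$ in $\Lambda^mU$ is $g(\alpha,\beta,\delta)$. The space $U^-$ is the direct sum of
\begin{gather*}
\Sym^3W_1,\qquad\Sym^2W_1\otimes W_2,\qquad W_1\otimes\Sym^2W_2,\\
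\Sym^3W_2,\qquad\Sym^2W_1\otimes W_3 .
\end{gather*}
So $t=2\binom{m+2}3+3m\binom{m+1}2+m$, and
$$c_1=\tbinom{m+2}2+5\tbinom{m+1}2,\qquad c_2=\tbinom{m+2}2+3\tbinom{m+1}2,\qquad c_3=\tbinom{m+1}2.$$
Since $c_1-c_2\ge m$ and $c_2-c_3\ge m$, the sequence $\nu$ built from $\alpha^*,\beta,\delta$ is a partition. It has $3m$ parts. Now apply Lemma~\ref{filllem}, and then Theorem~\ref{formulath} with $p=3m+12$. By (\ref{parameq}), $n$ and $k$ are $O(m^3)$.

(b) We apply Lemma~\ref{filllem} to $\Sym^{d+1}W$. Take two spaces $W_1,W_2$ of dimension $dm$, with degrees $0,1$, and let $\tau=d$. Then $U=W_1\otimes\Sym^dW_2$. By the dual Cauchy identity, the multiplicity of $\SS_{\mu^*}W_1\otimes\SS_\kappa W_2$ in $\Lambda^mU$ is $\langle s_\mu[h_d],s_\kappa\rangle$.

The top exterior power of $\Sym^{d+1}W$ has the same exponent on $\det W_1$ as on $\det W_2$. We obtain $U^-$ from $\Sym^{d+1}W$ by omitting $U$ and $\Sym^{d+1}W_2$. Therefore
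$$c_1-c_2\ge(d-1)\dim\Sym^dW_2\ge dm,$$
and the sequence $\nu$ built from $\mu^*,\kappa$ is a partition. Now apply Theorem~\ref{formulath} with $d+1$ in place of $d$ and with $p=2dm+6\,d!$.

In both parts $\lambda_1=k-1$. To obtain $n\ge k$ instead, apply (\ref{roweq}) $k-n$ times.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{hardcor}]
Fischer and Ikenmeyer \cite[Section 3]{FI} prove that, for $t$ and $\nu$ given in unary, it is NP-hard to decide whether $\langle e_t[h_3],s_\nu\rangle$ is positive, and $\#$P-hard to compute it. Apply Theorem~\ref{formulath} with $d=3$, taking for $p$ the larger of $12$ and the number of parts of $\nu$. This turns $(t,\nu)$ in polynomial time into a triple $(n,k,\lambda)$ with the same multiplicity.
\end{proof}

\vspace{.1in}\noindent{\it Final Remarks.} The proof of Lemma~\ref{indeplem} shows that no nonzero element of $B$ is an identity of the Jacobian bracket. So Theorems~\ref{mainth} and~\ref{formulath} also hold for the quotient of $\rho_{n,k}$ by the identities of the Jacobian bracket, for the shapes with $k-1$ columns constructed above.

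We have not determined all of the multiplicities in $\rho_{n,k}$. What we have shown is that this problem contains the Kronecker and plethysm problems, and that it has no polynomial time solution unless $\mathrm P=\mathrm{NP}$. Our results do not rule out a positive combinatorial rule. They also require $n$ to grow with the coefficient being represented. Is it already NP-hard, for some fixed $n\ge3$, to decide whether $S^\lambda$ occurs in $\rho_{n,k}$? We do not know the answer.

\end{document}
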